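\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathbb D}
\newcommand{\Lap}{\mathbb L}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pty}{par}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}

\title{The exact range of a Non-Renormalization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a holomorphic-topological theory on $\R^T\times\C^H$, a Feynman graph $\Gamma$ enters the quantum corrections through a parametric integral $I_\Gamma$. Balduf and Gaiotto proved that its integrand is zero for $T\geq2$ whenever $\Gamma$ has loops. We determine, for all $T$, $H$ and $\Gamma$, when the integrand vanishes and when the integral vanishes. For $T=1$, the integral of a Laman graph is zero if and only if the graph is an edge-disjoint union of Laman graphs with odd loop numbers. For odd $H$, this gives a new non-renormalization theorem at even loop order, for graphs whose integrand is not zero. The proof turns $I_\Gamma$ into a signed count of real points on quadrics and follows this count across walls.
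\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{Kon} rests on the vanishing of a family of two-dimensional Feynman integrals. Analogous integrals $I_\Gamma$ exist for field theories on $\R^T\times\C^H$ that are topological along the first factor and holomorphic along the second. They give the quantum corrections to the space of deformations of the free theory \cite{BGKWY,GKW}. Three reasons are known for the integral of a graph with loops to be zero:
\begin{itemize}
\item The graph violates the Laman counting condition \cite{BGKWY,Wang,GKW,WW}.
\item There are $T\geq2$ topological directions. This is the non-renormalization theorem $\alpha_\Gamma\wedge\alpha_\Gamma=0$ of Balduf and Gaiotto \cite{BG}. It was found independently by Wang and Williams \cite{WW}, and it also follows from the identification \cite{BH} of $\alpha_\Gamma$ with the Pfaffian form of \cite{BHP}.
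\item There is one topological direction and the loop number is odd \cite{BG,WW}.
\end{itemize}
It is natural to ask whether this list is complete. In this article we show that it is complete unless $T=1$ and $H$ is odd, and we find the one reason that is missing in that case (Theorem~\ref{thm:main}).

Non-vanishing has previously been established by evaluating particular graphs. These include the multiedges for $T+H=1$ \cite{GKW}, several infinite families for $(T,H)=(0,2)$ \cite{GWW,LLC}, and the two-loop graph for $T=H=1$, which Khan recently showed to produce an irremovable anomaly \cite{Khan}. Li, Yang and Zhou \cite{LYZ} have classified the pairs $(T,H)$ for which configuration spaces are formal. Our result differs from these in that it decides the question for every graph at every loop order.

\subsection{The definition of $I_\Gamma$}

Let $\Gamma$ be a connected graph with directed edges $E$, vertices $V$ and $L=|E|-|V|+1\geq1$ loops, and let $n:=T+H\geq1$. We write $\I$ for the reduced incidence matrix, of size $|E|\times(|V|-1)$, and $\D$ for the diagonal matrix of Schwinger parameters $a_e>0$. The Laplacian is $\Lap=\I^\top\D^{-1}\I$ and the Symanzik polynomial is $\psi=\det\D\det\Lap$. A topological direction contributes the $L$-form
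\[
\alpha_\Gamma:=\int_{x\in\R^{|V|-1}}\ \bigwedge_{e\in E}e^{-s_e^2}\,\d s_e,\qquad s:=\D^{-\frac12}\I x .
\]
A holomorphic direction comes with external momenta $\lambda\in\R^{|V|-1}$ and with shifts $z\in\C^E$, which generate derivatives of the propagators. It contributes the $L$-form
\[
\rho_\Gamma(\lambda,z):=e^{-z\cdot y}\,\d^Ly,\qquad y:=\D^{-1}\I\,\Lap^{-1}\lambda .
\]
Here $y$ is the electric current for resistances $a$ and sources $\lambda$, and $\d^Ly$ is a constant volume form on the affine space $\I^\top y=\lambda$. Up to normalization, the integrand and the integral of \cite{BGKWY,GKW} are
\begin{equation}\label{def:I}
\Omega_\Gamma:=\alpha_\Gamma^{\wedge T}\wedge\bigwedge_{i=1}^H\rho_\Gamma(\lambda^i,z^i),\qquad I_\Gamma(\lambda,z):=\int_\sigma\Omega_\Gamma,
\end{equation}
where $\sigma$ is the open simplex $\sum_ea_e=1$. The integral is zero unless the degree $nL$ equals $|E|-1$. We write $\Omega_\Gamma=0$ or $I_\Gamma=0$ when the object vanishes for all $\lambda$ and $z$.

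\subsection{The classification}

We identify a subgraph $\gamma$ with its set of edges and denote its loop number by $L_\gamma$.

\begin{definition}\label{def:laman}
The \emph{excess} of $\gamma$ is $\ex(\gamma):=|\gamma|-nL_\gamma$. A graph is \emph{sparse} if all non-empty subgraphs have excess at least $1$. It is \emph{Laman} if it is sparse and its own excess is $1$. An \emph{odd partition} of a graph is a partition of its edges into one or more Laman subgraphs, each with an odd loop number.
\end{definition}

These are the $n$-Laman graphs of \cite{GKW}. We will prove that
\begin{equation}\label{result}
I_\Gamma\neq0\quad\Longleftrightarrow\quad\Gamma\text{ is Laman, and }
\begin{cases}T=0,\quad\text{or}\\ T=1\text{ and }\Gamma\text{ has no odd partition.}\end{cases}
\end{equation}
The known vanishing at odd loop order is the case of a partition with one part. The statement concerns the individual integrals \eqref{def:I}. We make no claim about cancellations between graphs in a given theory, or about other regularizations. The case $T\geq2$ is quoted from \cite{BG}, the case $T=0$ is short, and the substance lies in $T=1$.

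After the preparations of Section~\ref{sec:setup}, we determine in Section~\ref{sec:integrand} when the integrand vanishes (Theorem~\ref{thm:integrand}). In Section~\ref{sec:integration}, we reduce the integral to a signed count and show that an odd partition makes it zero. In Section~\ref{sec:wall}, we prove the converse by wall crossing. Two theorems from matroid theory are recalled in Appendix~\ref{app:generic}, and a uniqueness lemma needed at the walls is proved in Appendix~\ref{app:circuits}.

\section{Setup}\label{sec:setup}

\subsection{Loop variables}

The symbol $\doteq$ means equality up to a non-zero constant, and \emph{generic} means outside a proper algebraic subset. Fix an integral basis of the cycle space, and let $c_e\in\R^L$ list the coefficients of the edge $e$ in the basis cycles. The potential differences form the space
\[
B:=\operatorname{im}\I=\Big\{u\in\R^E:\ \sum_eu_ec_e=0\Big\}.
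\]
Both kinds of direction can be expressed through the form
\[
\omega(u):=\bigwedge_{k=1}^L\ \sum_{e\in E}c_{e,k}\,u_e\,\frac{\d a_e}{a_e},\qquad u\in B.
\]

\begin{lemma}\label{lem:forms}
Let $\langle\cdot\rangle$ be the normalized average with weight $e^{-x^\top\Lap x}$. Then
\[
\alpha_\Gamma\doteq\psi^{-\frac12}\,\langle\omega(\I x)\rangle,\qquad\d^Ly\doteq\psi^{-1}\,\omega(\D y).
\]
\end{lemma}
\begin{proof}
We have $\sqrt{a_e}\,\d s_e=(\I\,\d x)_e-\frac12(\I x)_e\,\d a_e/a_e$. Multiply this vector by the invertible matrix whose first $L$ rows are the basis cycles and whose other rows select the edges of a spanning tree. The first $L$ entries of the product are multiples of the factors of $\omega(\I x)$, so all differentials $\d x_v$ come from the other entries. Hence the part of $\bigwedge_e\d s_e$ that contains every $\d x_v$ is a constant multiple of
\begin{equation}\label{ds}
(\det\D)^{-\frac12}\,\omega(\I x)\wedge\d^{|V|-1}x .
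\end{equation}
The Gaussian normalization supplies $(\det\Lap)^{-1/2}$. For the second formula, write $\d y_e=c_e\cdot\d k$ and differentiate $\sum_ea_ey_ec_e=0$. This gives $(\sum_ea_ec_ec_e^\top)\,\d k=-\sum_ec_ey_e\,\d a_e$, and the matrix on the left has determinant $\psi$.
\end{proof}

For fixed $a$, the vector $\D y$ runs through all of $B$ as $\lambda$ varies.

\subsection{Systems of subspaces}

Our induction will merge several edges into a single object, so we need a generalization of graphs.

\begin{definition}
A \emph{system} is a finite set $M$ together with subspaces $W_j$, $j\in M$, that span a real vector space $W$, and with labels $\epsilon_j\in\mathbb Z/2$. For $\gamma\subseteq M$, let $W_\gamma:=\sum_{j\in\gamma}W_j$ and
\[
\ell(\gamma):=\dim W/W_{M\setminus\gamma},\qquad\ex(\gamma):=|\gamma|-n\ell(\gamma),\qquad\pty(\gamma):=\ell(\gamma)+\sum_{j\in\gamma}\epsilon_j\in\mathbb Z/2 .
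\]
We call $\gamma$ \emph{even} or \emph{odd} according to $\pty(\gamma)$. Sparse systems, Laman sets and odd partitions are defined as in Definition~\ref{def:laman}. A system $C\ne\emptyset$ is a \emph{circuit} if $\ex(C)=0$ and all non-empty proper subsets have excess at least $1$.
\end{definition}

A graph is the system with $W_e=\R c_e$ and $\epsilon_e=0$. Then $\ell(\gamma)=L_\gamma$, because the annihilator of $W_{E\setminus\gamma}$ is the cycle space of $\gamma$.

Since $\dim W_\gamma$ is submodular, so is the excess:
\begin{equation}\label{submodular}
\ex(\gamma\cap\delta)+\ex(\gamma\cup\delta)\leq\ex(\gamma)+\ex(\delta).
\end{equation}
In a sparse system, we will use the following consequences without further comment. Every single element is Laman. The size of a Laman set is $1$ modulo $n$. If two Laman sets meet, then their union and their intersection are Laman.

\section{Vanishing of the integrand}\label{sec:integrand}

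The first lemma is a form of Whiteley's theorem on parallel drawings \cite{Whi}. We include the short proof.

\begin{lemma}\label{lem:parallel}
There are $u^1,\ldots,u^n\in B$ with $\omega(u^1)\wedge\cdots\wedge\omega(u^n)\neq0$ if and only if $\Gamma$ is sparse.
\end{lemma}
\begin{proof}
The product is non-zero exactly when the matrix with columns $c_e\otimes u_e$ has rank $nL$, where $u_e=(u_e^1,\ldots,u_e^n)$. Given $\gamma\neq\emptyset$, choose a cycle basis that begins with a basis for $\gamma$. Then $nL_\gamma$ rows are supported on $\gamma$, and each of them has sum zero. They are dependent if $\ex(\gamma)\leq0$.

Conversely, let $\Gamma$ be sparse and let $v_e\in\R^n$ be generic. By Rado's formula \eqref{rado}, for each edge $f$ the vectors $c_e\otimes v_e$ with $e\neq f$ have rank
\[
\min_{\gamma\ni f}\big(n(L-L_\gamma)+|\gamma|-1\big)=nL .
\]
Every vector is therefore a combination of the others, and there is a relation $\sum_et_e\,c_e\otimes v_e=0$ with all $t_e\neq0$. Take $u_e=t_ev_e$.
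\end{proof}

\begin{theorem}\label{thm:integrand}
The integrand $\Omega_\Gamma$ is non-zero if and only if $\Gamma$ is sparse and either $T=0$, or $T=1$ and every block (2-connected component) of $\Gamma$ has an even loop number.
\end{theorem}
\begin{proof}
By \cite[Theorem 2]{BG} and the factorization proved there, $\alpha_\Gamma\wedge\alpha_\Gamma=0$ for every graph that is not a tree. This settles $T\geq2$. Lemmas~\ref{lem:forms} and~\ref{lem:parallel} settle $T=0$, and they show that sparsity is necessary for $T=1$.

Let $T=1$ and let $\Gamma$ be sparse. The form $\omega$ and the Gaussian weight factorize over the blocks, and different blocks involve different variables. A bridge contributes a non-zero constant. A block with an odd loop number contributes the average of an odd polynomial, which is zero. It remains to treat a 2-connected graph with even $L\geq2$.

Put $\Theta:=\omega(u^1)\wedge\cdots\wedge\omega(u^H)$, and suppose that $\langle\omega(\I x)\rangle\wedge\Theta=0$ for all positive $a$ and all $u^i\in B$. By Wick's theorem, $\langle\omega(\I x)\rangle=\mathcal W(\Lap^{-1})$. Here the coefficients of $\mathcal W$ in the basis $\d a_e/a_e$ are homogeneous polynomials of degree $L/2$, and $\mathcal W(xx^\top)\doteq\omega(\I x)$. Clearing denominators gives
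\begin{equation}\label{adjugate}
\mathcal W(\adj\Lap)\wedge\Theta=0\qquad\text{for all }a\in(\C^*)^E .
\end{equation}

We evaluate this on the graph hypersurface, which we describe by kernel vectors as in \cite{BEK}. Take a complex vector $x$ and a complex cycle $k$ such that $\I x$ and $k$ have no zero entries, and set $a_e=(\I x)_e/k_e$. Then $\Lap x=\I^\top k=0$. We claim that $\Lap$ has corank one for generic $(x,k)$. This is an open condition, so one example suffices. As a function of $b_e=1/a_e$, the determinant of $\Lap$ is the spanning tree polynomial. It is irreducible, since a factorization would split the cycle matroid into a direct sum. At a generic point of its zero set, all $b_e$ and all derivatives
\[
\partial_{b_e}\det\Lap=(\I\,\adj\Lap\;\I^\top)_{ee}
\]
are therefore non-zero. At such a point $\adj\Lap$ is a non-zero multiple of $xx^\top$, the vector $\I x$ has no zero entries, and $k=\D^{-1}\I x$ is a cycle. This proves the claim.

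Now \eqref{adjugate} gives $\omega(\I x)\wedge\Theta=0$ for generic $x$, and hence for all $x$. This contradicts Lemma~\ref{lem:parallel}.
\end{proof}

In particular, $\alpha_\Gamma\neq0$ if and only if every block has an even loop number. Theorem~\ref{thm:integrand} also shows that $I_\Gamma=0$ unless $\Gamma$ is Laman.

\section{Integration}\label{sec:integration}

Let $\Gamma$ be Laman from now on. The excess is additive over blocks, so $\Gamma$ is 2-connected. We denote by $\mathcal F_\lambda$ the affine space of all $y=(y^1,\ldots,y^H)$ with $\I^\top y^i=\lambda^i$. For fixed $\lambda$, the electric currents stay in a bounded subset of $\mathcal F_\lambda$, because no edge carries more than the total injected current.

\subsection{No topological direction}

Here the image of $\sigma$ in $\mathcal F_\lambda$ is the operatope of \cite{BGKWY}.

\begin{lemma}\label{lem:T0}
If $T=0$ and $\Gamma$ is Laman, then $I_\Gamma\neq0$.
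\end{lemma}
\begin{proof}
The map $\sigma\to\mathcal F_\lambda$ is between spaces of equal dimension. By Theorem~\ref{thm:integrand}, it has regular points for suitable $\lambda$. Its fibres are convex, being given by the linear equations $\sum_ea_e\,c_e\otimes y_e=0$, so a regular point is alone in its fibre. Thus $I_\Gamma(\lambda,\cdot)$ is the Laplace transform of a function that equals $\pm1$ on a non-empty bounded open set and $0$ elsewhere. Such a transform is not identically zero.
\end{proof}

\subsection{The integral as a signed count}

For the rest of the article, $T=1$ and $n=H+1$. A \emph{parameter} of a system $M$ is a family $p$ of vectors
\[
p_j=(\xi_j,\zeta_j)\in W_j\oplus W_j^H=W_j^n .
\]
For a number $t$, we put $t*p_j:=(t\xi_j,t^2\zeta_j)$. A \emph{solution} for $p$ is a non-zero vector $\kappa=(\kappa_j)_{j\in M}$ with
\begin{equation}\label{solution}
F(\kappa):=\sum_{j\in M}\kappa_j*p_j=0 .
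\end{equation}
Non-zero multiples of a solution are solutions. In dimension counts, we allow $p$ and $\kappa$ to be complex.

\begin{lemma}\label{lem:count}
Let $\emptyset\neq A\subseteq M$. The parameters that have a solution with support $A$ form a set of codimension at least $n\dim W_A-|A|+1$. The same bound holds for linear relations $\sum_jt_jp_j=0$ with support $A$. The bound equals $\ex(M\setminus A)$ for a Laman system, and $\ex(M\setminus A)+1$ for a circuit.
\end{lemma}
\begin{proof}
Each $\kappa$ or $t$ imposes $n\dim W_A$ independent linear conditions on $p$. Up to scale, it depends on $|A|-1$ parameters.
\end{proof}

Let $M$ be Laman and $\ell:=\dim W$, so that $|M|=n\ell+1$. Fix $j_0\in M$, and define the \emph{weight} of a real solution and the \emph{signed count} by
\begin{equation}\label{def:N}
w(\kappa):=\sgn\det\big(\kappa_j*p_j\big)_{j\neq j_0}\ \prod_{j\in M}\sgn(\kappa_j)^{\epsilon_j},\qquad N_M(p):=\sum_{F(\kappa)=0,\ |\kappa|=1}w(\kappa).
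\end{equation}
The columns $\kappa_j*p_j$ add up to zero. Hence another choice of $j_0$ only changes the overall sign, and $w(\kappa)=0$ if some $\kappa_j=0$. Moreover,
\begin{equation}\label{antipode}
w(-\kappa)=(-1)^{\pty(M)}\,w(\kappa).
\end{equation}
If $|M|=1$, the determinant is $1$, and $N_M=2$ for even $M$.

The differential of $F$ has columns $(\xi_j,2\kappa_j\zeta_j)$. At a solution it annihilates $\kappa$, so its signed maximal minors are $h\kappa_j$ for some number $h$. The sign of $h$ is, up to a fixed sign, the index $\ind(\kappa)$ of the zero of $F\colon S^{n\ell}\to\R^{n\ell}$. Multiplying the $j$-th column by $\kappa_j$, we obtain
\begin{equation}\label{index}
w(\kappa)=\pm\ind(\kappa)\prod_{j\in M}\sgn(\kappa_j)^{\epsilon_j+1},
\end{equation}
with a sign that is independent of $\kappa$ and $p$. Only non-degenerate zeros have non-zero weight, so $N_M$ is bounded by B\'ezout's theorem. For generic $p$, all solutions are non-degenerate and have no zero entries, by Lemma~\ref{lem:count} and Sard's theorem. Near such a parameter $N_M$ is constant. We write $N_M=0$ if the count vanishes for generic $p$.

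\begin{lemma}\label{lem:reduction}
The integral $I_\Gamma$ converges absolutely, and $I_\Gamma=0$ if and only if $N_\Gamma=0$.
\end{lemma}
\begin{proof}
Write the parameters of $\Gamma$ as $p_e=(s_ec_e,\,c_e\otimes y_e)$, and the count as $N(s,y)$. It is unchanged under $(s_e,y_e)\mapsto(t_es_e,t_e^2y_e)$ for any real $t_e\neq0$.

The integral $I_\Gamma$ is obtained by pulling back $e^{-|s|^2-z\cdot y}\,\d s\,\d y$ along the map
\[
\R^{|V|-1}\times\sigma\longrightarrow\R^E\times\mathcal F_\lambda,\qquad(x,a)\longmapsto(s,y),
\]
between spaces of equal dimension. By \eqref{ds} and Lemma~\ref{lem:forms}, its Jacobian is a function of constant sign times
\begin{equation}\label{jacobian}
\det\big((\I x)_e\,c_e,\ a_e\,c_e\otimes y_e\big)_{e\neq e_0}.
\end{equation}
Let all $s_e>0$, and consider the preimages of the $2^{|E|}$ points $(\pm s_e,y)$. With $\kappa_e=\pm\sqrt{a_e}$ we have $(\I x)_e=\kappa_es_e$ and $a_ey_e=\kappa_e^2y_e$. The preimages therefore correspond to the solutions of \eqref{solution} on the unit sphere that have no zero entries, and the sign of \eqref{jacobian} is $w(\kappa)$. The number of regular preimages is bounded, and so is $y$. The change of variables formula now gives absolute convergence, and
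\[
I_\Gamma(\lambda,z)\doteq\int_{\mathcal F_\lambda}e^{-z\cdot y}f(y)\,\d y,\qquad f(y):=\int_{\R_{>0}^E}e^{-|s|^2}N(s,y)\,\d s .
\]

The Taylor coefficients of $I_\Gamma$ in $z$ are polynomials in $\lambda$, and the spaces $\mathcal F_\lambda$ foliate $(\R^H)^E$. By uniqueness of the Laplace transform, $I_\Gamma=0$ if and only if $f=0$ almost everywhere. Finally, for $t_e>0$,
\[
f\big((t_e^2y_e)_e\big)=\prod_et_e\int_{\R_{>0}^E}e^{-\sum_et_e^2s_e^2}\,N(s,y)\,\d s .
\]
This is another Laplace transform, in the variables $s_e^2$. So $f$ vanishes almost everywhere if and only if $N$ does.
\end{proof}

\begin{example}[Multiedge]\label{ex:multiedge}
For $H=0$, the Laman graphs consist of two vertices joined by $L+1$ edges. There is a single pair $\pm\kappa$ of solutions, so $N_\Gamma=\pm(1+(-1)^L)$. An odd partition splits the edges into sets of even size, and it exists exactly for odd $L$. This proves \eqref{result} for $T=1$ and $H=0$.
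\end{example}

\begin{example}[Bitriangle]\label{ex:bitriangle}
Let $H=1$ and $s_e=1$, and consider a triangle with the equations $\kappa_1+\kappa_2=\kappa_0$ and $y_1\kappa_1^2+y_2\kappa_2^2=y_0\kappa_0^2$. For $\kappa_0=1$, the solutions are the roots of $q(t)=y_1t^2+y_2(1-t)^2-y_0$, with weights $\sgn\big(t(1-t)q'(t)\big)$ up to an overall sign. These weights add up to $\sgn q(1)-\sgn q(0)$. For a single triangle, the solutions with $\kappa_0=-1$ cancel this sum. For two triangles that share the edge $0$, we get instead
\[
N_\Gamma=\pm2\,\big(\sgn(y_1-y_0)-\sgn(y_2-y_0)\big)\big(\sgn(y_3-y_0)-\sgn(y_4-y_0)\big).
\]
This is not identically zero, in agreement with \cite{Khan}.
\end{example}

\subsection{Odd partitions}

\begin{lemma}\label{lem:vanishing}
If a Laman graph $\Gamma$ has an odd partition, then $N_\Gamma=0$.
\end{lemma}
\begin{proof}
Let the parts be $\beta_1,\ldots,\beta_m$, with loop numbers $L_1,\ldots,L_m$. Extend cycle bases of the parts to a cycle basis of $\Gamma$. Then $F=(F_1,\ldots,F_m,F_0)$, where $F_b$ is the map \eqref{solution} for $\beta_b$. The remainder $F_0$ has $n(L-\sum_bL_b)=m-1$ components.

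For generic $p$, the real zeros of $F_b$ form finitely many lines. Choose one line $\R k_b$ for each $b$, with $|k_b|=1$. Every solution on the unit sphere belongs to exactly one such choice. It has the form $\kappa|_{\beta_b}=t_bk_b$, where $t$ is a zero of the restriction $F_0\colon S^{m-1}\to\R^{m-1}$.

The Jacobian of $F$ is block triangular. In the block of $F_b$ transverse to the line, $HL_b$ rows are proportional to $t_b$ and the others are independent of $t_b$. Therefore, with signs that depend only on the chosen lines,
\[
\ind(\kappa)=\pm\ind(t)\prod_b\sgn(t_b)^{HL_b},\qquad\prod_e\sgn(\kappa_e)=\pm\prod_b\sgn(t_b)^{nL_b+1}.
\]
The total exponent $(2H+1)L_b+1$ is even because $L_b$ is odd. By \eqref{index}, $w(\kappa)=\pm\ind(t)$. The indices of the zeros of a map $S^{m-1}\to\R^{m-1}$ add up to zero, so each choice of lines contributes zero.
\end{proof}

\begin{example}[Cycle of cycles]\label{ex:cycles}
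Take a cycle of length $n+1$, and complete each of its edges to another cycle of length $n+1$ by attaching a path of $n$ edges. The result is a Laman graph with $L=H+3$, and the $n+1$ outer cycles form an odd partition. For odd $H$ the loop number is even. Then $\Omega_\Gamma$ is a non-zero form of top degree by Theorem~\ref{thm:integrand}, and yet $I_\Gamma=0$. For $H=1$, this is a triangle with a further triangle on each side.
\end{example}

\section{Wall crossing}\label{sec:wall}

Let $H\geq1$, so that $n\geq2$. The count $N_M$ can only jump where some entries of a solution vanish. We will compute one such jump as a product of two smaller counts. This is a counterpart of the quadratic identities of \cite{BGKWY,GKW}. The main work is to show that nothing cancels it.

\subsection{Covers}

Let $M$ be a Laman system and $\gamma\subsetneq M$ a Laman set. A \emph{cover} of $\gamma$ is a minimal Laman set $\gamma^+$ that strictly contains $\gamma$. Two different covers intersect in $\gamma$. Put $C:=\gamma^+\setminus\gamma$ and $X:=M\setminus\gamma^+$. The flag $W_X\subseteq W_{M\setminus\gamma}\subseteq W$ gives three smaller systems.
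\begin{enumerate}
\item The system $\gamma$ consists of the images of $W_j$, $j\in\gamma$, in $W/W_{M\setminus\gamma}$, with the same labels. Its subsets have the same excess and parity as in $M$.
\item The system $C$ consists of the images of $W_j$, $j\in C$, in $W_{M\setminus\gamma}/W_X$. A subset $A$ has excess $\ex(\gamma\cup A)-1$, so $C$ is a circuit.
\item The \emph{reduced system} $M':=X\cup\{\bullet\}$ lives in $W_X$. It keeps $W_j$ and $\epsilon_j$ for $j\in X$. The new element has $W_\bullet:=W_C\cap W_X$ and $\epsilon_\bullet:=\pty(\gamma^+)-\pty(\gamma)$.
\end{enumerate}
We mark quantities in $M'$ by a prime. For $A\subseteq X$, we have $\ell'(A\cup\bullet)=\ell(A\cup\gamma^+)-\ell(\gamma^+)$. The identity $W_\bullet+W_{X\setminus A}=W_X\cap(W_C+W_{X\setminus A})$ gives $\ell'(A)=\ell(A\cup\gamma)-\ell(\gamma)$. Hence
\begin{equation}\label{reduced}
\begin{gathered}
\ex'(A\cup\bullet)=\ex(A\cup\gamma^+),\qquad\pty'(A\cup\bullet)=\pty(A\cup\gamma^+)-\pty(\gamma),\\
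\ex'(A)=\ex(A\cup\gamma)-1 .
\end{gathered}
\end{equation}
If $\gamma^+$ is the only cover of $\gamma$, then $A\cup\gamma$ is not Laman for $A\neq\emptyset$. In that case $M'$ is a Laman system.

\subsection{The jump of the signed count}

\begin{lemma}\label{lem:wall}
Let $\gamma$ have only one cover. If $N_\gamma\neq0$ and $N_{M'}\neq0$, then $N_M\neq0$.
\end{lemma}
\begin{proof}
By \eqref{antipode} and \eqref{reduced}, the systems $\gamma$, $M'$ and $M$ are even. Let $Q$ be the linear space of parameters for which
\[
p_\bullet:=\sum_{j\in C}p_j\ \in\ W_X^n .
\]
Let $\widehat D_C$ be the closure of the orbit of $Q$ under $p_j\mapsto t_j*p_j$, $t_j\in\C^*$. It is the preimage of the variety $D$ of Lemma~\ref{lem:circuit}. Thus it is an irreducible hypersurface whose equation involves exactly the $p_j$ with $j\in C$.

A point of $Q$ induces parameters for $\gamma$ and $M'$, and every pair of such parameters occurs. We fix a generic real $p\in Q$ for which both induced counts are non-zero, and we cross the wall $\widehat D_C$ at $p$.

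\medskip\noindent
\emph{Step 1: The only possible zero set of a solution for $p$ is $\gamma$ or $\emptyset$.}
Suppose that the zero set $\delta\neq\emptyset$ occurs for generic points of $Q$, and hence of $\widehat D_C$. By Lemma~\ref{lem:count}, $\delta$ is Laman. Let $\delta\cup C_1$ be any cover of $\delta$, with $C_1$ disjoint from $\delta$. Reducing \eqref{solution} modulo $W_{M\setminus(\delta\cup C_1)}^n$ shows that $\widehat D_C\subseteq\widehat D_{C_1}$. These irreducible hypersurfaces are then equal, so $C_1=C$. Hence $\delta\cup C$ is the only cover of $\delta$.

The set $(\gamma\cap\delta)\cup C$ is Laman, while $n$ divides $|C|$. So $\gamma$ meets $\delta$, and $\gamma\cup\delta$ is Laman. It is disjoint from $C$, so it contains no cover of $\gamma$ or of $\delta$. Therefore $\gamma=\gamma\cup\delta=\delta$.

Fix $j_0\in C$. By Lemma~\ref{lem:circuit}(3), a solution with zero set $\gamma$ is constant on $C$, and we normalize it by $\kappa_{j_0}=1$. These solutions are exactly the solutions $\kappa'$ of $M'$ with $\kappa'_\bullet=1$.

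\medskip\noindent
\emph{Step 2: Transversality.}
Let $\mu=(\mu^0,\mu^+)$ be the linear form \eqref{def:mu} of the circuit $C$. We regard it as a form on $W_{M\setminus\gamma}^n$ that vanishes on $W_X^n$. For a solution $k$ of the system $\gamma$, put
\[
p_k=(\xi_k,\zeta_k):=\sum_{j\in\gamma}k_j*p_j\ \in\ (W_\gamma\cap W_{M\setminus\gamma})^n .
\]
We claim that $\mu^0(\xi_k)\neq0$ for all $k$.

First suppose that $\mu^0$ vanishes on $W_\gamma\cap W_{M\setminus\gamma}$ for all $p\in Q$. By permuting the $n$ components, we see that every component of $\mu$ does so. Then $\mu$ extends to a form on $W^n$ that vanishes on $W_j^n$ for $j\notin C$, and on $p_j$ for $j\in C$. By Lemma~\ref{lem:circuit}(1), such a non-zero form exists on a dense subset of the hypersurface $\Delta=0$. Let $A\subseteq C$ be the set of those $j$ for which the form is non-zero on $W_j^n$. It then lies in a space of dimension $n\ell(A)$, and it imposes $|A|$ independent conditions on the parameter. The resulting set has codimension at least $|A|-n\ell(A)+1\geq2$, which is a contradiction.

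Next, consider the pairs $((p_j)_{j\in\gamma},k)$, where $k$ is a solution without zero entries, taken up to scale. They form an irreducible variety of the same dimension as $\bigoplus_{j\in\gamma}W_j^n$. On it, $\xi_k$ takes every value in $W_\gamma\cap W_{M\setminus\gamma}$, up to scale. The locus $\mu^0(\xi_k)=0$ therefore has smaller dimension, and a generic $(p_j)_{j\in\gamma}$ avoids its projection. This proves the claim.

\medskip\noindent
\emph{Step 3: The nearby solutions.}
Put $\tilde\mu:=(\mu^0,\frac12\mu^+)$. Its kernel is spanned, modulo $W_X^n$, by the vectors $(\xi_j,2\zeta_j)$ with $j\in C\setminus j_0$. Choose a line $p(t)=p+t\dot p$ with $\tilde\mu(\sum_{j\in C}\dot p_j)=1$ such that $p(t)$ is generic for small $t\neq0$.

Consider a real solution $\kappa$ for $p(t)$, with $\kappa_{j_0}=1$, that is close to a real solution $\kappa'$ from Step~1. Its restriction to $\gamma$ is $\tau k$, where $\tau\geq0$ and $k$ is a solution of $\gamma$ on the unit sphere. There are finitely many such $k$, and they depend smoothly on $t$. For each of them, the remaining equations are
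\begin{equation}\label{branch}
\tau*p_k+\sum_{j\in C}\kappa_j*p_j+\sum_{j\in X}\kappa_j*p_j=0\qquad\text{in }W_{M\setminus\gamma}^n .
\end{equation}
At $t=\tau=0$, the Jacobian with respect to $\tau$, $\kappa|_{C\setminus j_0}$ and $\kappa|_X$ is block triangular. The block modulo $W_X^n$ has columns $(\xi_k,0)$ and $(\xi_j,2\zeta_j)$, and it is invertible by Step~2. The other block is invertible because $\kappa'$ is non-degenerate. So there is exactly one smooth branch of solutions of \eqref{branch} for each pair $(k,\kappa')$. Applying $\tilde\mu$ to the derivative of \eqref{branch} gives
\begin{equation}\label{tau}
\tau=-\frac{t}{\mu^0(\xi_k)}+O(t^2).
\end{equation}
Since $\xi_{-k}=-\xi_k$, for small $t\neq0$ exactly one of $k$ and $-k$ has $\tau>0$.

\medskip\noindent
\emph{Step 4: The weights.}
Compute the determinant in \eqref{def:N} by omitting a column in $\gamma$. Along the flag $W_X\subseteq W_{M\setminus\gamma}\subseteq W$, it splits into three factors. Together with the signs $\sgn(\kappa_j)^{\epsilon_j}$, the factors of $\gamma$ and $X$ give the weights $w(k)$ and $w(\kappa')$. In the factor of $C$, replace the column $j_0$ by the sum of all columns. By \eqref{branch}, this sum is $-\tau*p_k$ modulo $W_X^n$. By \eqref{def:mu} and \eqref{tau}, the factor is
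\[
-\tau\,\mu^0(\xi_k)+O(t^2)=t+O(t^2).
\]
The weight of the branch is therefore $\pm\sgn(t)\,w(k)\,w(\kappa')$, with one sign for all branches. The sum over one $k$ from each pair $\pm k$ gives $\frac12N_\gamma$, and the sum over $\kappa'$ gives $\frac12N_{M'}$. Including the solutions with $\kappa_{j_0}=-1$, the branches contribute $\pm\frac12\sgn(t)\,N_\gamma N_{M'}$.

By Steps 1 and 3, all other solutions for $p$ on the unit sphere form a compact set inside the open orthants. By \eqref{index} and the invariance of the Brouwer degree, the solutions near this set contribute the same amount for $t>0$ and for $t<0$. Thus $N_M$ jumps by $\pm N_\gamma N_{M'}\neq0$, and it cannot vanish on both sides of the wall.
\end{proof}

\subsection{Choosing the wall}

\begin{lemma}\label{lem:induction}
If a Laman system $M$ has no odd partition, then $N_M\neq0$.
\end{lemma}
\begin{proof}
We use induction on $|M|$. A system without an odd partition is even, which settles $|M|=1$. For $|M|>1$, it suffices by Lemma~\ref{lem:wall} to find a Laman set $\gamma$ with only one cover such that neither $\gamma$ nor $M'$ has an odd partition.

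Let $\gamma_0$ be a maximal proper Laman subset of $M$. Its only cover is $M$. If $\gamma_0$ has no odd partition, take $\gamma=\gamma_0$. Then $M'$ consists of one even element, and we are done.

Otherwise, consider $Y:=M\setminus\gamma_0$. It is the disjoint union of the maximal Laman sets contained in it. If all of these had odd partitions, so would $M$. Let $\gamma$ be one that has none. Then $\gamma$ is even, and $\gamma\neq Y$ because $n$ divides $|Y|$.

A Laman set $\delta\supsetneq\gamma$ must meet $\gamma_0$. Then $\delta\cup\gamma_0$ is Laman and equals $M$, so $\delta\supseteq Y$. Two covers of $\gamma$ would therefore share more than $\gamma$. Hence there is only one cover $\gamma^+$, and $X\subseteq\gamma_0$.

Suppose that $M'$ has an odd partition. If $A\cup\bullet$ is the part that contains $\bullet$, then $A\cup\gamma^+$ is an odd Laman set in $M$ by \eqref{reduced}. Any other part $A$ satisfies $\ex(A\cup\gamma)=2$. By \eqref{submodular},
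\[
\ex(A)+\ex(\gamma_0\cup\gamma)\leq\ex(A\cup\gamma)+\ex(\gamma_0)=3 .
\]
The set $\gamma_0\cup\gamma$ lies strictly between $\gamma_0$ and $M$, so its excess is at least $2$. Therefore $\ex(A)=1=\ex'(A)$ and $\ell(A)=\ell'(A)$, and $A$ is an odd Laman set in $M$ as well. We have produced an odd partition of $M$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected graph with at least one loop, and let $T+H\geq1$. Then $I_\Gamma\neq0$ if and only if $\Gamma$ is Laman and either $T=0$, or $T=1$ and $\Gamma$ is not an edge-disjoint union of Laman graphs with odd loop numbers.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:integrand}, $I_\Gamma=0$ unless $\Gamma$ is Laman and $T\leq1$. The case $T=0$ is Lemma~\ref{lem:T0}. For $T=1$, Lemma~\ref{lem:reduction} replaces $I_\Gamma$ by $N_\Gamma$. The claim is then Example~\ref{ex:multiedge} for $H=0$, and it follows from Lemmas~\ref{lem:vanishing} and~\ref{lem:induction} for $H\geq1$.
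\end{proof}

For even $H$, the criterion simplifies. In that case $n$ is odd, and a Laman graph has an odd loop number exactly when it has an even number of edges. An odd partition thus forces $L$ to be odd, and \emph{every} Laman graph of even loop order has a non-zero integral.

For odd $H$, a partition into $m\geq2$ parts has $m-1=n(L-\sum_bL_b)$. Hence $m\geq n+1$ and $L\geq m+1\geq H+3$. Example~\ref{ex:cycles} shows that the new zeros begin exactly at this order.

\begin{example}[Book]
Let $H\geq1$, and take $L$ cycles of length $n+1$ that share one edge and are otherwise disjoint. This graph is Laman, and each of its Laman subgraphs with loops contains the shared edge. For even $L$, it therefore has no odd partition. Together with Example~\ref{ex:multiedge}, this shows that all integrals with $L$ loops vanish if and only if $T\geq2$, or $T=1$ and $L$ is odd.
\end{example}

\appendix

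\section{Generic vectors}\label{app:generic}

Let $U_j$, $j\in M$, be subspaces of a real or complex vector space, and let $v_j\in U_j$ be generic. Write $U_A=\sum_{j\in A}U_j$ and $\chi(A)=\sum_{j\in A}\chi_j$. Rado's theorem \cite{Rado} states that
\begin{equation}\label{rado}
\operatorname{rank}(v_j)_{j\in S}=\min_{A\subseteq S}\big(\dim U_A+|S\setminus A|\big)\qquad\text{for all }S\subseteq M .
\end{equation}
By Edmonds' description of matroid polytopes \cite{Edm}, the convex hull of the indicator vectors of the independent sets is therefore
\begin{equation}\label{polytope}
\big\{\chi\in[0,1]^M:\ \chi(A)\leq\dim U_A\text{ for all }A\subseteq M\big\}.
\end{equation}
We also use Edmonds' intersection theorem \cite{Edm}: for two matroids on the same set, the intersection of their base polytopes is the convex hull of their common bases.

\section{Circuits}\label{app:circuits}

We begin with two facts about critical points of products of powers of linear forms. They belong to the theory of Varchenko \cite{Var}, and we prove the versions that we need.

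Let $v_j$, $j\in C$, be vectors, fix $j_0\in C$, and let $\nu\in\C^C$ satisfy $\nu(C)=0$. We call $r\in(\C^*)^C$ \emph{$\nu$-critical} for these vectors if $r_{j_0}=1$, $\sum_jr_jv_j=0$, and $\nu_j=r_j\,\phi(v_j)$ for some linear form $\phi$.

\begin{lemma}\label{lem:critical}
\begin{enumerate}
\item If $\nu(A)\neq0$ for all non-empty proper subsets $A$, there are finitely many $\nu$-critical points.
\item If the $v_j$ are real, and $\nu_j>0$ for $j\neq j_0$, then every $\nu$-critical point is real.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r$ is critical, then every relation $\sum_jb_jv_j=0$ satisfies $\sum_j\nu_jb_j/r_j=0$.

1. The critical points form a closed subvariety of the torus $r_{j_0}=1$. If it is infinite, it contains a curve that leaves the torus. This curve has a branch given by Laurent series $r_j(t)$ whose orders are not all equal. Let $A$ be the set on which the order is minimal. The leading coefficients $b_j$, $j\in A$, form a relation. The leading term of $\sum_{j\in A}\nu_jb_j/r_j(t)=0$ gives $\nu(A)=0$.

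2. Take $b=\bar r$. Then $\sum_{j\neq j_0}\nu_j\bar r_j/r_j=-\nu_{j_0}=\sum_{j\neq j_0}\nu_j$. Since $|\bar r_j/r_j|=1$, all these ratios equal $1$.
\end{proof}

Now let $H\geq1$, and let $C$ be a circuit in a space $W$ of dimension $\ell$. This means that
\begin{equation}\label{strict}
|C|=n\ell,\qquad|A|<n\dim W_A\quad\text{for }\emptyset\neq A\subsetneq C .
\end{equation}
We work with complex parameters, and let $P_0$ be the linear space on which $\sum_jp_j=0$. Let $\Delta:=\det(p_j)_{j\in C}$, with the column $j_0$ written first. For $p\in P_0$, define
\begin{equation}\label{def:mu}
\mu(\xi,\zeta)=\mu^0(\xi)+\mu^+(\zeta):=\det\big((\xi,\zeta),\,(p_j)_{j\neq j_0}\big).
\end{equation}
This form annihilates every $p_j$. Let $D$ be the closure of the set of points $(t_j*p_j)$ with $p\in P_0$ and $t\in(\C^*)^C$.

\begin{lemma}\label{lem:circuit}
\begin{enumerate}
\item The polynomial $\Delta$ is not zero. The points $(t_jp_j)$ with $p\in P_0$ and $t\in(\C^*)^C$ are dense in $\Delta=0$, and $\mu\neq0$ for generic $p\in P_0$.
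\item $D$ is an irreducible hypersurface, and its equation involves every $p_j$.
\item For generic $p\in P_0$, all solutions of \eqref{solution} are multiples of $(1,\ldots,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Expand
\[
\Delta=\sum_{|S|=\ell}\pm\det(\xi_j)_{j\in S}\,\det(\zeta_j)_{j\notin S}.
\]
The terms have different multidegrees. The non-zero terms correspond to the common bases of the matroid of generic $\xi_j$ and the dual of the matroid of generic $\zeta_j$. By Appendix~\ref{app:generic}, their convex hull consists of those $\chi\in[0,1]^C$ for which
\[
\chi(C)=\ell,\qquad\chi(A)\leq\dim W_A,\qquad|A|-\chi(A)\leq H\dim W_A .
\]
By \eqref{strict}, the constant vector $\chi_j=1/n$ satisfies these inequalities strictly for all non-empty proper $A$. So the convex hull has dimension $|C|-1$. In particular $\Delta\neq0$, and $\Delta$ is not homogeneous in $(\xi_j)_{j\in A}$ for any such $A$.

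By Lemma~\ref{lem:count}, parameters with a linear relation of support smaller than $C$ have codimension at least two. At a generic point of each component of $\Delta=0$, all relations therefore have full support. There is then only one relation up to scale, and the remaining claims follow.

\medskip\noindent
2. Put $\nu_j:=\mu^0(\xi_j)=-\mu^+(\zeta_j)$, so that $\nu(C)=0$. On $P_0$, the derivative of $\Delta$ with respect to $p_j$ is $\mu$. Hence $\nu(A)$ is the restriction of the polynomial $\sum_{j\in A}\xi_j\cdot\partial_{\xi_j}\Delta$, which is linear in each $p_j$. If it vanished on $P_0$, it would vanish on $\Delta=0$ by part~1. As $\Delta$ is square-free, it would be a constant multiple of $\Delta$, and $\Delta$ would be homogeneous in $(\xi_j)_{j\in A}$. We conclude that, for generic $p\in P_0$,
\begin{equation}\label{nonresonant}
\nu(A)\neq0\qquad\text{for }\emptyset\neq A\subsetneq C .
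\end{equation}

The variety $D$ is the closure of the image of $\big((\C^*)^C/\C^*\big)\times P_0$, so it is irreducible and has codimension at least one. At a generic $p\in P_0$, the vectors $(\xi_j,2\zeta_j)$ span the kernel of $\tilde\mu=(\mu^0,\frac12\mu^+)$. The image of the differential of the parametrization is therefore the hyperplane
\begin{equation}\label{tangent}
\tilde\mu\Big(\sum_j\dot p_j\Big)=0 .
\end{equation}
So $D$ is a hypersurface with this tangent space. Its equation involves every $p_j$, because $\nu_j\neq0$.

\medskip\noindent
3. The parametrization of $D$ is generically finite, of some degree $g$, and it is equivariant under the torus. Let $\mathcal U\subseteq P_0$ be a dense Zariski open set on which $D$ is smooth with tangent space \eqref{tangent}, the condition \eqref{nonresonant} holds, no solution has a zero entry (Lemma~\ref{lem:count}), and there are exactly $g$ solutions up to scale. It suffices to find one point of $\mathcal U$ with only one solution.

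Let $p\in\mathcal U$, and let $\kappa$ be a solution with $\kappa_{j_0}=1$. The linear space $\{\dot p:\sum_j\kappa_j*\dot p_j=0\}$ lies in $D$ and contains $p$, so it lies in the hyperplane \eqref{tangent}. Hence $\tilde\mu(\sum_j\dot p_j)=\phi(\sum_j\kappa_j*\dot p_j)$ for some linear form $\phi$ and all $\dot p$. Taking $(\xi_j,0)$ as the only non-zero entry of $\dot p$ gives $\nu_j=\kappa_j\,\phi(\xi_j,0)$. Thus $\kappa$ is $\nu$-critical for the vectors $\xi_j$.

Now fix a real point $(\hat\xi,\hat\zeta)\in\mathcal U$, and consider the points of $\mathcal U$ of the form
\[
p_j=(r_j\hat\xi_j,\,r'_j\hat\zeta_j),\qquad r_{j_0}=r'_{j_0}=1 .
\]
The pairs $(r,r')$ form a non-empty open subset of an affine space of dimension at least
\[
(n\ell-\ell-1)+(n\ell-H\ell-1)=n\ell-2 .
\]
Map them to $\nu$, rescaled so that $\nu_{j_0}=-1$. The target is an affine space of dimension $n\ell-2$. The fibres are finite by Lemma~\ref{lem:critical}(1), since $r$ is $\nu$-critical for the $\hat\xi_j$ and $r'$ is $\nu$-critical for the $\hat\zeta_j$. So the image contains a dense Zariski open set, and hence a point with $\nu_j>0$ for all $j\neq j_0$.

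Choose $p$ above that point. By Lemma~\ref{lem:critical}(2), $r$ is real, and so are the vectors $\xi_j=r_j\hat\xi_j$. By the same lemma, every solution $\kappa$ with $\kappa_{j_0}=1$ is real. Applying $\mu^0$ and $\mu^+$ to the two parts of \eqref{solution} gives $\sum_j\nu_j\kappa_j=\sum_j\nu_j\kappa_j^2=0$. Together with $\nu(C)=0$, this yields
\[
\sum_{j\neq j_0}\nu_j\,(\kappa_j-1)^2=0 .
\]
All $\nu_j$ in this sum are positive, so $\kappa=(1,\ldots,1)$ and $g=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} P.-H. Balduf and D. Gaiotto, \emph{Combinatorial proof of a Non-Renormalization Theorem}, arXiv:2408.03192.
\bibitem{BH} P.-H. Balduf and S. Hu, \emph{The Topological form is the Pfaffian form}, arXiv:2503.09558.
\bibitem{BEK} S. Bloch, H. Esnault and D. Kreimer, \emph{On motives associated to graph polynomials}, Commun. Math. Phys. 267 (2006) 181.
\bibitem{BHP} F. Brown, S. Hu and E. Panzer, \emph{Unstable cohomology of $\mathrm{GL}_{2n}(\mathbb Z)$ and the odd commutative graph complex}, arXiv:2406.12734.
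\bibitem{BGKWY} K. Budzik, D. Gaiotto, J. Kulp, J. Wu and M. Yu, \emph{Feynman Diagrams in Four-Dimensional Holomorphic Theories and the Operatope}, arXiv:2207.14321.
\bibitem{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach (1970) 69.
\bibitem{GKW} D. Gaiotto, J. Kulp and J. Wu, \emph{Higher Operations in Perturbation Theory}, arXiv:2403.13049.
\bibitem{GWW} Z. Gui, M. Wang and B. R. Williams, \emph{Higher-dimensional chiral algebras in the Jouanolou model}, preprint (2025).
\bibitem{Khan} A. Z. Khan, \emph{Failure of Chiral Formality}, arXiv:2612.36115.
\bibitem{Kon} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003) 157.
\bibitem{LLC} B. Li, K. Liu and C.-M. Chang, \emph{Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring}, arXiv:2611.24160.
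\bibitem{LYZ} S. Li, P. Yang and J. Zhou, \emph{On the Formality of Configuration Spaces of $\R^{n'}\times\C^n$}, arXiv:2608.28200.
\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942) 83.
\bibitem{Var} A. Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. 97 (1995) 385.
\bibitem{Wang} M. Wang, \emph{Feynman Graph Integrals on $\C^d$}, arXiv:2401.08113.
\bibitem{WW} M. Wang and B. R. Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.
\bibitem{Whi} W. Whiteley, \emph{Some matroids from discrete applied geometry}, Contemp. Math. 197 (1996) 171.
\end{thebibliography}

\end{document}
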